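\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XB}{\mathbf{XB}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand{\spine}[3]{\draw (#1,0)--(#2,0); \draw (0,0) to[bend right=35] (#3,0);
  \foreach \i in {#1,...,#2} \fill (\i,0) circle (3pt);}
\newcommand{\leg}[2]{\draw (#1,0)--(#1,0.6*#2);
  \foreach \j in {1,...,#2} \fill (#1,0.6*\j) circle (3pt);}

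\title{Exponentially Many Unicyclic Pairs of Every Girth with the Same Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bingham recently found, for each $c\geq 4$, one pair of non-isomorphic unicyclic graphs of girth $c$ with the same chromatic symmetric function (CSF). We show that these pairs are instances of an exchange identity which holds for an arbitrary graph with a pair of interchangeable vertices, and which preserves the stronger Tutte symmetric function. For every $c\geq4$ and every multiple $n$ of $12$ with $n\geq 6(c-2)$, it gives at least $2^{(n-6c)/12}$ pairs of girth $c$ on $n$ vertices. We also explain the one remaining known triangle-free unicyclic pair, and we prove arithmetic restrictions on the order in girths $3$ and $4$. With a second cycle, pairs exist for all $n>4c$. With more cycles, exponentially many bipartite planar graphs of large girth can share one CSF.
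\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Sta95} associated with each simple graph $G=(V,E)$ its chromatic symmetric function (CSF)
\[
\X_G=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},
\]
a sum over the proper colorings $\kappa\colon V\to\mathbb N$, and asked whether two trees with the same CSF must be isomorphic. The answer is yes for trees with at most $29$ vertices \cite{HJ} and for several families, among them spiders and caterpillars \cite{AZ,LS,MMW}. Orellana and Tomba \cite{OT} have recently reduced the question to proper trees, but it remains open.

One extra edge changes the answer. Orellana and Scott \cite{OS} constructed infinitely many pairs of unicyclic graphs of girth $3$ with equal CSFs. Aliste-Prieto, Crew, Spirkl and Zamora \cite{ACSZ} obtained pairs of arbitrarily large girth, with more than one cycle, which even share the Tutte symmetric function $\XB_G$ of \cite{Sta98}. This invariant specializes to $\X_G$ and is equivalent to the $U$-polynomial \cite{NW}. According to the computations of \cite{BJLOPS}, as reported in \cite{Bin}, there are just three triangle-free unicyclic pairs on at most $17$ vertices. Their orders are $12$, $13$ and $16$, and their girths are $4$, $4$ and $5$. The closest work to ours is that of Bingham \cite{Bin}, who extended the first and third of these to one pair $(G_c,H_c)$ of order $4c-4$ for each girth $c\geq4$. His proof is a long calculation with the modular relation. He leaves open what pattern the pairs follow, and suggests that arithmetic relations between order and girth may play a role.

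Our main result, Theorem~\ref{thm:main}, gives a pattern. Start with any rooted graph $B$, any two vertices $z,z'$ each of which can be interchanged with the root by an automorphism, and any $m\geq2$. From $2m+2$ copies of $B$ we build a graph $U_m(B;z,z')$, and we prove that exchanging $z$ and $z'$ does not change its Tutte symmetric function. When $B$ is a tree the graphs are unicyclic, and they are non-isomorphic whenever $z$ and $z'$ lie at different distances from the root. Bingham's theorem is the case $B=K_2$, with $\XB$ specialized to $\X$.

More pairs can already be made from $(G_c,H_c)$ by attaching one rooted tree at every vertex, but their orders are all multiples of $4c-4$. The exchange identity separates the order from the girth. It gives pairs of girth $c$ and order $2kr$ for every $k$ with $3\leq k<c$ and every $r>c-k$, provided $r$ is even when $c-k$ is odd. In particular, the number of pairs grows exponentially along the multiples of $12$, at a rate independent of $c$. We also obtain bipartite unicyclic pairs for every order $n\geq12$ divisible by $4$ except $n=16$, where the computations cited above show that there is none. The same method accounts for the pair of order $13$.

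We then turn to the arithmetic question. For unicyclic graphs of girth $4$ whose order $n$ is not a multiple of $4$, we show that the CSF determines the cyclic sequence of orders of the trees along the cycle if and only if $13\nmid n$. For girth $3$ and $n\geq 5$, it does so if and only if $n$ is odd. Finally, we show that once a second cycle is allowed, pairs of girth $c$ exist for every order $n>4c$. With more cycles we obtain $2^{\lfloor (n-1)/(4c-7)\rfloor}$ connected planar graphs of girth $c\geq5$ with a common Tutte symmetric function, all bipartite when $c$ is even.

These results do not settle Stanley's question. We also do not know whether three non-isomorphic unicyclic graphs can share a CSF, or whether there is a unicyclic pair of odd order and girth at least $5$. In particular, we do not place the pair of order $13$ in a sequence of increasing girth.

Section~\ref{sec.def} sets up the matrix notation that replaces the modular relation. Section~\ref{sec.const} defines the graphs and shows that they are not isomorphic, and Section~\ref{sec.proof} proves that their symmetric functions agree. Section~\ref{sec.arith} treats the arithmetic restrictions, and Section~\ref{sec.more} treats graphs with more than one cycle.

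\section{Definitions and preliminaries}\label{sec.def}

Graphs are finite and simple. A graph is \defn{$c$-unicyclic} if it is connected and has exactly one cycle, whose length is $c$. Deleting the edges of the cycle leaves $c$ trees, the \defn{branches}. Their orders, read around the cycle and taken up to rotation and reflection, form the \defn{profile} of the graph.

Give an arbitrary coloring $\kappa$ of $G$, proper or not, the weight
\[
\operatorname{wt}(\kappa)=(1+t)^{e(\kappa)}\prod_{v\in V}x_{\kappa(v)},
\]
where $e(\kappa)$ is the number of monochromatic edges. The \defn{Tutte symmetric function} is $\XB_G=\sum_\kappa\operatorname{wt}(\kappa)$, and setting $t=-1$ gives $\X_G$. To prove that two such functions are equal, it suffices to do so with $q$ colors for every $q$. We therefore fix $q$ and work with column vectors of length $q$ and $q\times q$ matrices over $\Z[t,x_1,\dots,x_q]$.

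For vectors $f$ and $g$, we write $fg$ for the entrywise product, $fg\T$ for the outer product, $\ang f$ for the sum of the entries of $f$, and $[f]$ for the diagonal matrix with diagonal $f$. Let $\one$ be the all-ones vector, let $x=(x_1,\dots,x_q)\T$, and put
\[
A=\one\one\T+tI .
\]
Thus $A_{ij}$ is the factor contributed by an edge whose ends have colors $i$ and $j$, and $Af=\ang f\one+tf$.

Let $B$ be a graph with vertices $y$ and $z$, possibly equal. The \defn{vector} $b$ of the rooted graph $(B,y)$ and the \defn{matrix} $M$ of $(B;y,z)$ are given by
\[
b_i=\sum_{\kappa(y)=i}\operatorname{wt}(\kappa),\qquad
M_{ij}=\sum_{\kappa(y)=i,\ \kappa(z)=j}\operatorname{wt}(\kappa).
\]
Then $M\one=b$, and $M=[b]$ when $z=y$. To \defn{hang} a rooted graph at a vertex $v$ is to join the root of a new copy of it to $v$ by an edge. The following rules are immediate from the definitions.
\begin{itemize}
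\item Hanging a rooted graph with vector $f$ at $z$ replaces $M$ by $M[Af]$.
\item Let $(B_i;y_i,z_i)$, for $i\in\Z/k\Z$ with $k\geq3$, be disjoint graphs with matrices $M_i$. Adding all the edges $\{z_i,y_{i+1}\}$ gives a graph with
\begin{equation}\label{eq:trace}
\XB=\tr(M_1AM_2A\cdots M_kA).
\end{equation}
\item The \defn{rooted product} $G\circ B$ is obtained by identifying each vertex of $G$ with the root of its own copy of $B$. Its Tutte symmetric function is obtained from $\XB_G$ by substituting $b_i$ for $x_i$. Hence $\XB_G=\XB_H$ implies $\XB_{G\circ B}=\XB_{H\circ B}$.
\end{itemize}
These are the usual transfer matrices of the Potts model. Tom and Vailaya \cite{TV} give a related matrix and trace formalism for $\XB_G$ in the elementary basis, and rooted products are used for the CSF in \cite{OT}.

The \defn{comb} $C_k(B)$ consists of $k$ copies of $B$ whose roots are joined in a path. It is rooted at an end of that path. Define
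\begin{equation}\label{eq:uL}
u_0=\one,\qquad u_k=A(bu_{k-1}),\qquad L_k=(A[b])^{k-1}A\qquad(k\geq1).
\end{equation}
The vector of $C_k(B)$ is $bu_{k-1}$, so hanging $C_k(B)$ at $z$ replaces $M$ by $M[u_k]$. The matrix $L_k$ records a path with $k$ edges whose interior vertices are roots of copies of $B$. It is symmetric, and
\begin{equation}\label{eq:Lb}
L_kb=u_k .
\end{equation}

\section{Construction}\label{sec.const}

Let $(B,y)$ be a rooted graph. Call a vertex $z$ a \defn{mirror} of $y$ if some automorphism of $B$ interchanges $y$ and $z$. In particular, $y$ is a mirror of itself. If $z$ is a mirror of $y$, then the matrix of $(B;y,z)$ is symmetric.

\begin{definition}\label{def:U}
Let $z,z'$ be mirrors of $y$, and let $m\geq2$. Take copies $B_1,\dots,B_{m+1}$ of $B$, with roots $y_1,\dots,y_{m+1}$. Let $w_1$ be the copy of $z$ in $B_1$, let $w_2$ be the copy of $z'$ in $B_2$, and let $w_i=y_i$ for $i\geq3$. The graph $U_m(B;z,z')$ is obtained as follows:
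\begin{itemize}
\item add the edges $\{w_i,y_{i+1}\}$, with indices taken modulo $m+1$;
\item hang $C_m(B)$ at $w_1$, and hang $C_1(B)=B$ at $w_2$.
\end{itemize}
\end{definition}

This graph has $(2m+2)|B|$ vertices, where $|B|$ is the order of $B$. If $B$ is a tree and $z,z'$ lie at distances $d,d'$ from $y$, then it is unicyclic of girth $m+1+d+d'$.

\begin{example}\label{ex:small}
If $B$ is the single edge $\{y,z\}$, then $U_{c-2}(B;y,z)$ and $U_{c-2}(B;z,y)$ are the graphs $G_c$ and $H_c$ of \cite{Bin}. For $c=4$ their profiles are $(6,1,3,2)$ and $(1,5,4,2)$. If $B$ is the path on three vertices with ends $y$ and $z$, and $m=2$, we get the following pair of order $18$ and girth $5$.
\begin{center}
\begin{tikzpicture}[thick,scale=0.65]
\spine{0}{6}{4}\leg{2}{3}\leg{3}{2}\leg{4}{2}\leg{5}{2}\leg{6}{2}
\node at (3,-1.4) {$U_2(B;y,z)$};
\begin{scope}[xshift=10cm]
\spine{-1}{6}{4}\leg{-1}{2}\leg{0}{2}\leg{1}{2}\leg{5}{2}\leg{6}{2}
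\node at (2.5,-1.4) {$U_2(B;z,y)$};
\end{scope}
\end{tikzpicture}
\end{center}
\end{example}

\begin{lemma}\label{lem:noniso}
Let $B$ be a tree, and let $z,z'$ be mirrors of $y$ at distances $d\neq d'$ from $y$. Then $U_m(B;z,z')$ and $U_m(B;z',z)$ are not isomorphic. Moreover, for fixed $m$, either graph determines the rooted tree $(B,y)$ up to isomorphism.
\end{lemma}

\begin{proof}
Put $r=|B|$. The branch at $w_1$ has more than $mr\geq 2r$ vertices. The branch at $w_2$ has more than $r$ and at most $2r$ vertices. Every other branch has at most $r$ vertices. So $w_1$ and $w_2$ are determined by the graph. They divide the cycle into arcs of lengths $1+d'$ and $m+d$ in the first graph, and of lengths $1+d$ and $m+d'$ in the second. Since $m\neq1$ and $d\neq d'$, these unordered pairs differ.

Deleting $w_2$ from its branch leaves exactly one component with $r$ vertices. Rooted at its vertex adjacent to $w_2$, this component is $(B,y)$.
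\end{proof}

We need one further pair, which is not of the above form.

\begin{definition}\label{def:PQ}
Let $Z$ be the rooted tree on five vertices obtained by hanging $C_2(K_2)$ at a single vertex, its root. Starting from a $4$-cycle $v_1v_2v_3v_4$:
\begin{itemize}
\item hang $Z$ at $v_1$, a leaf and $K_2$ at $v_2$, and a leaf at $v_4$, to obtain $P$;
\item hang $Z$ and a leaf at $v_1$, $K_2$ at $v_3$, and a leaf at $v_4$, to obtain $Q$.
\end{itemize}
\end{definition}

\begin{center}
\begin{tikzpicture}[thick,scale=0.65]
\spine{-1}{6}{3}\leg{-1}{1}\leg{0}{1}\leg{2}{1}\leg{5}{1}\leg{6}{1}
\node at (2.5,-1.2) {$P$};
\begin{scope}[xshift=9cm]
\spine{0}{6}{3}\leg{1}{2}\leg{2}{1}\leg{3}{1}\leg{5}{1}\leg{6}{1}
\node at (3,-1.2) {$Q$};
\end{scope}
\end{tikzpicture}
\end{center}
Both graphs have $13$ vertices. Their profiles are $(6,4,1,2)$ and $(7,1,3,2)$, so they are not isomorphic.

\section{Proof}\label{sec.proof}

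We begin with two ways to move a hanging graph: across an edge, and along a path. The first is a matrix form of weighted deletion--contraction \cite{CS}.

\begin{lemma}\label{lem:edge}
For all vectors $f$ and $g$, we have $[f]A[g]-[g]A[f]=fg\T-gf\T$.
\end{lemma}

\begin{proof}
This follows from $[f]A[g]=fg\T+t[fg]$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $b$ be any vector, and define $u_k$ and $L_k$ by \eqref{eq:uL}. For every $m\geq1$,
\[
[u_1]L_m-L_m[u_1]=u_m\one\T-\one u_m\T .
\]
\end{lemma}

\begin{proof}
Since $u_1=\ang b\one+tb$ and $A[b]=\one b\T+t[b]$, we have $[u_1]=\ang bI+A[b]-\one b\T$. Multiplying on the right by $L_m$ and using \eqref{eq:Lb} gives
\begin{equation}\label{eq:dnc}
[u_1]L_m=\ang bL_m+L_{m+1}-\one u_m\T .
\end{equation}
The matrices $L_m$ and $L_{m+1}$ are symmetric, so subtracting from \eqref{eq:dnc} its transpose proves the lemma.
\end{proof}

For $b=x$ and $t=-1$, equation \eqref{eq:dnc} is an instance of the deletion-near-contraction relation of \cite{AMOZ}. The key point is that two different moves have the same effect: carrying a comb of length $m$ across one edge, and carrying a comb of length $1$ along $m$ edges.

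\begin{lemma}\label{lem:D}
Put $W=[u_m]A$ and $W'=[u_1]L_m$. Then
\begin{equation}\label{eq:same}
W-W\T=W'-(W')\T=u_m\one\T-\one u_m\T .
\end{equation}
The matrix $D=W-W'$ is symmetric and satisfies $Db=0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:same} combines Lemma~\ref{lem:edge}, for $f=u_m$ and $g=\one$, with Lemma~\ref{lem:slide}. It shows that $D=D\T$. By \eqref{eq:Lb}, we have $Db=u_mu_1-u_1u_m=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(B,y)$ be any rooted graph, let $z,z'$ be mirrors of $y$, and let $m\geq2$. Then
\[
\XB_{U_m(B;z,z')}=\XB_{U_m(B;z',z)} .
\]
In particular, suppose that $B$ is a tree and that $z,z'$ lie at distances $d\neq d'$ from $y$. Then these are non-isomorphic unicyclic graphs of girth $m+1+d+d'$ and order $(2m+2)|B|$ with the same CSF.
\end{theorem}

\begin{proof}
Let $M$ and $M'$ be the matrices of $(B;y,z)$ and $(B;y,z')$. Both are symmetric, and $M\one=M'\one=b$. By \eqref{eq:trace},
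\[
\XB_{U_m(B;z,z')}=\tr\bigl(M[u_m]A\,M'[u_1]A\,([b]A)^{m-1}\bigr)=\tr(MWM'W').
\]
Likewise $\XB_{U_m(B;z',z)}=\tr(M'WMW')$. Substitute $W=W'+D$ in both expressions. The terms $\tr(MW'M'W')$ and $\tr(M'W'MW')$ are equal, so the difference of the two functions is
\[
\tr(MDM'W')-\tr(M'DMW').
\]
Transposing and then rotating the second product turns its trace into $\tr(MDM'(W')\T)$. By \eqref{eq:same}, the difference is therefore
\begin{align*}
\tr\bigl(MDM'(u_m\one\T-\one u_m\T)\bigr)
&=\one\T MDM'u_m-u_m\T MDM'\one\\
&=(Db)\T M'u_m-u_m\T M(Db)=0 .
\end{align*}
The last assertion follows from Lemma~\ref{lem:noniso}.
\end{proof}

In the next two corollaries, a \defn{pair} means two non-isomorphic unicyclic graphs with the same Tutte symmetric function, and hence the same CSF. Let $\tau(j)$ be the number of rooted trees on $j$ vertices. For $j\geq 2$, every composition of $j-1$ is the sequence of sizes of the non-root levels of some such tree. Hence $\tau(j)\geq2^{j-2}$ for all $j\geq1$.

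\begin{corollary}\label{cor:count}
Let $3\leq k<c$, put $d=c-k$, and let $r\geq d+1$. The number of pairs of girth $c$ and order $2kr$ is at least
\[
\tau(r-d)\quad\text{if $d$ is even},\qquad
\tau\bigl((r-d+1)/2\bigr)\quad\text{if $d$ is odd and $r$ is even}.
\]
In particular, for every $c\geq4$ and every multiple $n$ of $12$ with $n\geq6(c-2)$, there are at least $2^{(n-6c)/12}$ pairs of girth $c$ and order $n$.
\end{corollary}

\begin{proof}
Take a path with $d$ edges and ends $y$ and $z$. If $d$ is even, identify its midpoint with the root of a rooted tree $R$ on $r-d$ vertices. If $d$ is odd, identify each of $y$ and $z$ with the root of a copy of a rooted tree $R$ on $(r-d+1)/2$ vertices. In both cases we get a tree $B$ on $r$ vertices in which $z$ is a mirror of $y$. Apply Theorem~\ref{thm:main} to the mirrors $y$ and $z$, with $m=k-1$.

The rooted tree $(B,y)$ determines $R$. In the first case, the midpoint is the only vertex at distance $d/2$ from $y$, and $R$ is the subtree rooted there with one pendant path of length $d/2$ removed. In the second case, $R$ is what remains after deleting the largest component of $B-y$. By Lemma~\ref{lem:noniso}, different trees $R$ therefore give disjoint pairs.

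For the last statement take $k=3$ and $r=n/6$. The resulting lower bound is at least $2^{n/6-c+1}$ if $c$ is odd, and at least $2^{n/12-c/2}$ if $c$ is even. The first of these is at least the second, because $n\geq6(c-2)$.
\end{proof}

\begin{corollary}\label{cor:orders}
\leavevmode
\begin{enumerate}
\item There is a triangle-free pair of order $n$ for every even $n\neq8$ such that $n/2$ is composite.
\item There is a bipartite pair of order $n$ for every multiple $n$ of $4$ with $n\geq12$ and $n\neq16$.
\item For odd $c$, the orders of pairs of girth $c$ include a set whose density among the even integers tends to $1$ as $c\to\infty$. For even $c$, the same holds among the multiples of $4$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:count} in each case.

(1) Write $n=2kr$ with $k\geq3$ and $r\geq2$. Take $d=1$ if $r$ is even and $d=2$ if $r$ is odd.

(2) Write $n=4j$. If $j$ is odd, take $(k,r,d)=(j,2,1)$, which gives the even girth $j+1$. If $j\geq6$ is even, take $(k,r,d)=(4,j/2,2)$, which gives girth $6$.

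(3) If $c$ is odd, take $k$ to be any odd prime $p\leq c-2$. If $c$ is even, take $k=2p$ for any prime $p\leq c/2-1$. Then $d$ is even, so all large multiples of $2p$, respectively $4p$, occur. The claim follows since $\prod_p(1-1/p)=0$.
\end{proof}

Lemmas~\ref{lem:edge} and~\ref{lem:slide} also handle the graphs of Definition~\ref{def:PQ}.

\begin{theorem}\label{thm:13}
We have $\XB_P=\XB_Q$. Hence, for every rooted tree $R$, the graphs $P\circ R$ and $Q\circ R$ are non-isomorphic $4$-unicyclic graphs of order $13|R|$ with the same Tutte symmetric function.
\end{theorem}

\begin{proof}
Put $\ell=Ax$ and $b=x\ell$, so that $b$ is the vector of $K_2$. Define $u_k$ by \eqref{eq:uL}, and write $L=L_2=A[b]A$. The tree $Z$ has vector $xu_2$. With $h=x\,A(xu_2)$, equation \eqref{eq:trace} gives
\[
\XB_P=\tr\bigl([h]\,A[bu_1]A[x]\,L\bigr),\qquad
\XB_Q=\tr\bigl([h]\,[\ell]A[x]A[xu_1]\,L\bigr).
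\]
By Lemma~\ref{lem:edge},
\[
A[bu_1]A[x]=A[x]A[bu_1]+u_2x\T-\ell(bu_1)\T .
\]
Next apply Lemma~\ref{lem:slide} with $m=2$ and with $x$ in place of $b$. The first two vectors of \eqref{eq:uL} are then $\ell$ and $A(x\ell)=u_1$. After multiplying on the right by $[xu_1]$, we get
\[
[\ell]A[x]A[xu_1]=A[x]A[bu_1]+u_1(xu_1)\T-\one(xu_1^2)\T .
\]
Since $L$ is symmetric, it follows that $\XB_P-\XB_Q=\ang{he}$, where
\[
e=u_2\,L(x)-\ell\,L(bu_1)-u_1\,L(xu_1)+L(xu_1^2).
\]
Now $\ang{b\ell}=b\T Ax=\ang{xu_1}$, so
\[
L(x)=A(b\ell)=\ang{xu_1}\one+tb\ell,\qquad
L(bu_1)=A(bu_2)=\ang{bu_2}\one+tbu_2 .
\]
Applying both sides of Lemma~\ref{lem:slide}, for $b$ and $m=2$, to the vector $xu_1$ gives
\[
u_1\,L(xu_1)-L(xu_1^2)=\ang{xu_1}u_2-\ang{xu_1u_2}\one .
\]
Substituting these three formulas, we find $e=\ang{xu_1u_2}\one-\ang{bu_2}\ell$. Finally,
\[
\ang h=x\T A(xu_2)=\ang{bu_2},\qquad \ang{h\ell}=b\T A(xu_2)=\ang{xu_1u_2},
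\]
so $\ang{he}=0$. The rooted products also have equal Tutte symmetric functions, and their profiles differ.
\end{proof}

By the computations quoted in the introduction, $(P,Q)$ must be the pair of order $13$ found in \cite{BJLOPS}. Theorems~\ref{thm:main} and~\ref{thm:13} thus cover all three triangle-free unicyclic pairs on at most $17$ vertices.

\section{Arithmetic restrictions}\label{sec.arith}

Let $G$ be $c$-unicyclic of order $n$, with profile $(n_1,\dots,n_c)$. Its partial sums form a $c$-element set $S_G\subseteq\Z/n\Z$. Call two subsets of $\Z/n\Z$ \defn{congruent} if a map $s\mapsto a\pm s$ carries one to the other. Two graphs have the same profile exactly when their sets are congruent.

For $a\in\Z/n\Z$, let $\|a\|\in[0,n/2]$ be the circular distance from $a$ to $0$. Let $\Delta(S)$ be the multiset of the $\binom c2$ distances between the points of a $c$-element set $S$. We compare multisets modulo an integer by comparing their multiplicities.

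\begin{lemma}\label{lem:hom}
If $G$ and $H$ are $c$-unicyclic and $\X_G=\X_H$, then $\Delta(S_G)\equiv\Delta(S_H)\pmod{c-1}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.5]{Sta95}, we have $\X_G=\sum_{F\subseteq E}(-1)^{|F|}p_{\lambda(F)}$, where $\lambda(F)$ lists the orders of the components of $(V,F)$. There are exactly two components when $E\setminus F$ consists of one bridge, of one bridge and one cycle edge, or of two cycle edges. Hence, for $1\leq j\leq n/2$, the coefficient of $p_{n-j}p_j$ is
\[
(-1)^n\bigl((c-1)\beta_j+\gamma_j\bigr).
\]
Here $\beta_j$ counts the bridges whose removal leaves components of orders $j$ and $n-j$, and $\gamma_j$ is the multiplicity of $j$ in $\Delta(S_G)$.
\end{proof}

We use the following consequence of the Berman--Rosenblatt classification of four-point homometric sets \cite{Ros}; see also \cite{EJ}. \emph{If two non-congruent $4$-element subsets of $\Z/n\Z$ have the same multiset of distances, then $4\mid n$ or $13\mid n$.}

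\begin{theorem}\label{thm:arith}
Call $(n,c)$ \defn{ambiguous} if two $c$-unicyclic graphs of order $n$ have the same CSF and different profiles.
\begin{enumerate}
\item $(n,3)$ is ambiguous if and only if $n$ is even and $n\geq6$.
\item $(n,4)$ is ambiguous if $12\mid n$ or $13\mid n$. It is not ambiguous if $4\nmid n$ and $13\nmid n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The examples are those of Orellana and Scott \cite{OS}, and we recall the verification. Let $f,g$ be the vectors of rooted trees of orders $i\neq j$, where $i+j=n/2$. Put $F=f\,A(f)$ and $F'=g\,A(g)$. At $t=-1$, the diagonal of $A[f]A[f]A$ is $\ang F\one-2F$. So the triangle whose branches have vectors $f,f,F'$ has CSF $\ang F\ang{F'}-2\ang{FF'}$, which is symmetric in $f$ and $g$. The profiles $(i,i,2j)$ and $(j,j,2i)$ differ. For $n=4$ there is only one $3$-unicyclic graph.

Now let $n$ be odd, and let $S,S'$ be $3$-element sets with $\Delta(S)\equiv\Delta(S')\pmod 2$. We show that they are congruent. If $\Delta(S)=\Delta(S')$, we may assume that $S=\{0,a,e\}$ and $S'=\{0,a,\pm e\}$. The minus sign would force $\|a-e\|=\|a+e\|$, and so $2a=0$ or $2e=0$, which is impossible. If $\Delta(S)\neq\Delta(S')$, then both multisets have a repeated element, so we may assume that $S=\{-a,0,a\}$ and $S'=\{-a',0,a'\}$. The only distances of odd multiplicity are $\|2a\|$ and $\|2a'\|$, respectively. Hence $a=\pm a'$.

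(2) The examples are the rooted products of $(G_4,H_4)$ and of $(P,Q)$ with a tree of the appropriate order.

Suppose that $4\nmid n$ and $13\nmid n$, and let $S,S'$ be $4$-element sets with $\Delta(S)\equiv\Delta(S')\pmod3$. We show that they are congruent. By the result quoted above, we may assume that $\Delta(S)\neq\Delta(S')$. Then each multiset contains some distance at least three times. Removing three copies of it leaves $3$-element multisets $R\equiv R'\pmod 3$. So either both $R$ and $R'$ are constant, or $R=R'$.

The pairs of points of $S$ at the removed distance form a graph of maximum degree at most $2$ with at least three edges. It contains a path with three edges or a triangle. Up to translation, $S$ therefore has one of two types:
\begin{align*}
\text{(I)}\quad &S=\{0,a,2a,3a\}, && R=\{\|2a\|,\|2a\|,\|3a\|\};\\
\text{(II)}\quad &S=K\cup\{j\}, && R=\{\|s\|:s\in j+K\},
\end{align*}
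where $K$ is the subgroup of order $3$ and $j\notin K$. The same holds for $S'$, with parameter $a'$ or $j'$.

In type (II), $R$ is not constant, since at most two residues lie at a given distance from $0$. In type (I), $R$ is constant only if $5a=0$. So if $R$ and $R'$ are constant, then $S$ and $S'$ each consist of four points of the subgroup of order $5$, and they are congruent. Assume from now on that $R=R'$ is not constant.

If both sets have type (I), then $\|2a\|=\|2a'\|$ and $\|3a\|=\|3a'\|$. Changing the sign of $a'$ if necessary, we may assume that $3a=3a'$. If $2a=2a'$, then $a=a'$. Otherwise $2a=-2a'$, so $6a=6a'=-6a$ and $12a=0$. Since $4\nmid n$, this gives $6a=0$. Then $3a=-3a'$, and so $a=3a-2a=-a'$. In both cases the sets are congruent.

If both sets have type (II), then $j\in\pm j'+K$, and they are congruent.

Finally, suppose that $S$ has type (I) and $S'$ has type (II). As $R'=R$ has a repeated element, two elements of $j'+K$ are negatives of each other. Thus $2j'\in K$, which forces $R'=\{n/6,n/6,n/2\}$. Now $\|3a\|=n/2$ gives $6a=0$, whereas $\|2a\|=n/6$ gives $6a\neq0$. So this case does not occur.
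\end{proof}

Theorem~\ref{thm:arith} concerns profiles only, and says nothing about two graphs with the same profile. It also leaves $(n,4)$ undecided when $4\mid n$ but neither $3$ nor $13$ divides $n$.

\section{More than one cycle}\label{sec.more}

We now combine Lemmas~\ref{lem:edge} and~\ref{lem:slide} with a rotation in place of a reflection. The idea is that of Tutte's rotors \cite{Tut}. Brylawski \cite{Bry} adapted it to an invariant equivalent to $\XB$, and Aliste-Prieto, Crew, Spirkl and Zamora \cite{ACSZ} used it to obtain large girth. The constructions below are variants of theirs, chosen to control the order, the girth and the parity of cycles.

\begin{lemma}\label{lem:rotor}
Let $y,z$ be distinct non-adjacent vertices of a graph $\Gamma$, and let $\sigma$ be an automorphism with $\sigma(y)=z$. Perform one of the following operations:
\begin{enumerate}
\item add the edge $\{y,z\}$, and hang a given rooted graph at $y$ or at $z$;
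\item join $y$ to $z$ by a new path of length $m$, and hang a leaf at $y$ or at $z$.
\end{enumerate}
In each case the two resulting graphs have the same Tutte symmetric function. If $\sigma$ fixes a vertex $h$, then they have the same vector when rooted at $h$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix of $(\Gamma;y,z)$. The automorphism gives $M\one=M\T\one$. The two functions are $\sum_{i,j}M_{ij}W_{ij}$ and $\sum_{i,j}M_{ij}W_{ji}$. Here $W=[Af]A$ in case (1), where $f$ is the vector of the hung graph, and $W=[u_1]L_m$ with $b=x$ in case (2). By Lemmas~\ref{lem:edge} and~\ref{lem:slide}, we have $W-W\T=u\one\T-\one u\T$ for some vector $u$. The difference of the two functions is thus $u\T M\one-\one\T Mu=0$.

If $\sigma$ fixes $h$, the same argument applies with $M$ restricted to the colorings that give $h$ a prescribed color.
\end{proof}

\begin{theorem}\label{thm:two}
For every $c\geq4$ and every $n>4c$, there are two non-isomorphic connected graphs of girth $c$, with $n$ vertices and $n+1$ edges, which have the same Tutte symmetric function. They are bipartite when $c$ is even.
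\end{theorem}

\begin{proof}
Let $\Gamma$ be the cycle on $\Z/4(c-1)\Z$, with a leaf hung at each of the four vertices congruent to $1$ modulo $c-1$. It has $4c$ vertices, and rotation by $c-1$ carries $y=0$ to $z=c-1$. Apply Lemma~\ref{lem:rotor}(1), hanging a path on $n-4c$ vertices. The resulting graphs have three cycles, of lengths $c$, $3c-2$ and $4c-4$.

Each graph has a unique vertex of degree $4$. Its two neighbors on the cycle of length $c$ have degrees $3$ and $3$ in one graph, and degrees $3$ and $2$ in the other. So the graphs are not isomorphic.
\end{proof}

\begin{corollary}
For every $n\geq12$, there are two non-isomorphic connected bipartite planar graphs of order $n$ with the same Tutte symmetric function.
\end{corollary}

\begin{proof}
For $n=12$, take $G_4$ and $H_4$. For $n\geq13$, let $\Gamma$ be the cycle on $\Z/12\Z$ together with the $4$-cycle on $1,4,7,10$. Apply Lemma~\ref{lem:rotor}(1) with $y=0$ and $z=3$, hanging a path on $n-12$ vertices. Both graphs are bipartite and planar.

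An isomorphism between them would restrict to an automorphism of $\Gamma+\{0,3\}$ interchanging $0$ and $3$, its only vertices of degree $3$. It would then interchange $11$ and $2$, their unique neighbors of degree $2$. But $2$ is adjacent to $1$, a neighbor of $0$, while neither neighbor of $11$ other than $0$ is adjacent to $3$. More precisely, the path $3,2,1,0$ would be carried to a path $0,11,10,3$, and $\{10,3\}$ is not an edge.
\end{proof}

\begin{theorem}\label{thm:many}
For every $c\geq5$ and every $n\geq4c-6$, there are at least $2^{\lfloor(n-1)/(4c-7)\rfloor}$ pairwise non-isomorphic connected planar graphs of order $n$ and girth $c$ with the same Tutte symmetric function. They are bipartite when $c$ is even.
\end{theorem}

\begin{proof}
Put $p=c-2\geq3$. Let $\Gamma$ be the cycle on $\Z/3p\Z$ together with a vertex $h$, the \defn{hub}, adjacent to $1$, $p+1$ and $2p+1$. Let $Y$ be obtained from $\Gamma$ by joining $0$ to $p$ by a new path of length $p$. Then $Y$ is $2$-connected and planar, has girth $p+2=c$, and is bipartite when $p$ is even. Let $Y^0$ and $Y^1$ be obtained from $Y$ by hanging a leaf at $0$ and at $p$, respectively. Each has $4c-7$ vertices. Rotation by $p$ is an automorphism of $\Gamma$ fixing $h$, so by Lemma~\ref{lem:rotor}(2) the graphs $Y^0$ and $Y^1$ have the same vector when rooted at $h$.

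We need two facts about $Y$. First, $h$ is its only vertex with three neighbors of degree $3$. Second, no automorphism of $Y$ carries $0$ to $p$. Indeed, such a map would carry $1$ to $p+1$, since these are the unique neighbors of degree $3$ of $0$ and of $p$. But the path leaving $1$ through vertices of degree $2$ reaches a vertex of degree $3$ after $p-1$ steps, while the corresponding path from $p+1$ takes $p$ steps.

Let $k=\lfloor(n-1)/(4c-7)\rfloor$, and let $\varepsilon\in\{0,1\}^k$. Take a path $h_1,\dots,h_k$, identify each $h_i$ with the hub of a copy of $Y^{\varepsilon_i}$, and hang a path on $n-k(4c-7)\geq1$ vertices at $h_1$. Since $Y^0$ and $Y^1$ have the same vector, the Tutte symmetric function of this graph does not depend on $\varepsilon$.

The copies of $Y$ are the blocks that contain cycles. So an isomorphism between two of these graphs carries hubs to hubs, by the first fact. It fixes $h_1$, which is the only hub adjacent to a vertex lying on no cycle, and hence it fixes every $h_i$. By the second fact, the two sequences $\varepsilon$ agree.
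\end{proof}

\end{document}
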